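\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{Notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\Adele}{\mathsf{A}}
\newcommand{\Closure}{\mathsf{C}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\NS}{\operatorname{NS}}
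\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Local-Global Principle for Equations in an Orbit]
{A Local-Global Principle for Equations in an Orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a rational map of $\PP^1$ of degree at least two over a
number field or a function field of any characteristic. We prove that a
system of polynomial equations, in any number of variables, has a
solution in a given $\f$-orbit if and only if it has one modulo every
ideal, and that the global solutions are dense in the adelic ones. This
is the analog for an orbit of the conjectures of Skolem and
Scharaschkin. The case of one variable is due to Silverman and Voloch.
We also answer the dynamical Brauer--Manin question of Hsia and
Silverman, for all subvarieties, for two classes of Zariski dense
orbits. One of them includes symmetric orbits of H\'enon maps and of
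automorphisms of K3 surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

Skolem conjectured that a purely exponential Diophantine equation is
solvable as soon as it is solvable to every modulus.
Scharaschkin's form~\cite{Sch} of the Brauer--Manin obstruction makes
the same prediction for the intersection of a curve with the
Mordell--Weil group of its Jacobian; see~\cite{PV} for function fields.
Hsia and Silverman~\cite{HS} asked what happens when the group is
replaced by an orbit. We begin with their setup.

\begin{Notation}
Let $K$ be a number field, let $S$ be a finite set of places, and let
$\Adele_{K,S}$ be the ring of ad\`eles with the components in $S$
omitted. For a variety $X/K$ and a set $\Sigma\subset X(K)$, we write
$\Closure_S(\Sigma)$ for the closure of $\Sigma$ in $X(\Adele_{K,S})$.
Subvarieties are closed and defined over $K$, and they may be
reducible. Every subvariety $Z\subset X$ satisfies
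\begin{equation}\label{eqn:inclusion}
  \Closure_S\bigl(\Sigma\cap Z(K)\bigr)
  \subset \Closure_S(\Sigma)\cap Z(\Adele_{K,S}).
\end{equation}
The dynamical Brauer--Manin problem is to decide when the right-hand
side is accounted for by global points, where $\Sigma$ is the orbit
\[
  \Orbit_\f(P)=\{P,\f(P),\f^2(P),\dots\}
\]
of a point under a morphism $\f:X\to X$. See also \cite{AKNTVV} and
\cite[\S22]{Trends}.
\end{Notation}

Silverman and Voloch~\cite{SV} solved the problem for finite subsets of
$\PP^1$, and for a single point of $\PP^1$ there is an obstruction at a
set of primes of positive density~\cite{BGHKST}. The results that we
know for $\dim Z>0$ assume either that $\f$ comes from an algebraic
group~\cite{HS}, or that $Z$ is preperiodic~\cite{AKNTVV,Ng}. For other
subvarieties the evidence has been probabilistic and
numerical~\cite{AKNTVV}.

Our main result extends the theorem of Silverman and Voloch from
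equations in one variable to arbitrary systems of equations. It says
that \eqref{eqn:inclusion} is an equality for the Cartesian power
$\Orbit_\f(P)^N$, which is an orbit of the monoid $\NN^N$. There are no
exceptional maps and no exceptional subvarieties.

\begin{theorem}\label{thm:main}
Let $K$ be a number field, let $\f:\PP^1\to\PP^1$ be a rational map of
degree at least two defined over $K$, and let $P\in\PP^1(K)$. Let $S$ be
a finite set of places containing the archimedean places and the places
of bad reduction of $\f$. Let $N\ge1$, and let $Z\subset(\PP^1)^N$ be
any subvariety.
\begin{enumerate}
\item[\upshape(a)] We have
\[
  \Closure_S\bigl(\Orbit_\f(P)^N\cap Z(K)\bigr)
  =\Closure_S\bigl(\Orbit_\f(P)^N\bigr)\cap Z(\Adele_{K,S}).
\]
\item[\upshape(b)] This set contains every point of
$\Closure_S\bigl(\Orbit_\f(P)^N\bigr)$ whose reduction lies on $Z$
modulo all but finitely many primes.
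\end{enumerate}
\end{theorem}

For example, let $\f\in\ZZ[z]$ have degree at least two, let $a\in\ZZ$,
and let $F$ be any polynomial with integer coefficients. Then, by (b) and
compactness, the equation
\[
  F\bigl(\f^{n_1}(a),\dots,\f^{n_N}(a)\bigr)=0
\]
has a solution $n_1,\dots,n_N\ge0$ if and only if it has one modulo
every squarefree integer. Prime and prime power moduli do not suffice
(Remark~\ref{rem:hasse}), so the Brauer--Manin form of the statement is
needed. The proof of (a) is quantitative. For an unsolvable system of
given degree, it produces an obstructing modulus whose norm is bounded
by a polynomial in the size of the coefficients
(Proposition~\ref{prop:modulus}).

We use these results to answer the question of Hsia and Silverman
completely for a class of Zariski dense orbits of a single map, in every
dimension.

\begin{theorem}\label{thm:split}
Let $K,\f,P,S$ be as in Theorem~\ref{thm:main}, and suppose that
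$\Orbit_\f(P)$ is infinite. Let $k_1,\dots,k_N$ be distinct positive
integers, let $b_1,\dots,b_N\ge0$, and put
\[
  \Phi=\f^{k_1}\times\dots\times\f^{k_N},\qquad
  Q=\bigl(\f^{b_1}(P),\dots,\f^{b_N}(P)\bigr).
\]
For $\nu\in\ZZ$, let $C_\nu\subset(\PP^1)^N$ be the curve parametrized by
$\bigl(\f^{k_i\nu+b_i+t}\bigr)_{1\le i\le N}$, where $t$ is any integer
that makes the exponents nonnegative. Then $\Orbit_\Phi(Q)$ is Zariski
dense, and a subvariety $Z\subset(\PP^1)^N$ satisfies
\[
  \Orbit_\Phi(Q)\cap Z(K)
  =\Closure_S\bigl(\Orbit_\Phi(Q)\bigr)\cap Z(\Adele_{K,S})
\]
if and only if it contains none of the curves $C_\nu$. In that case the
equality holds for every finite set of places $S$, including the empty
set.
\end{theorem}

The method also applies to surface automorphisms of positive entropy,
which are not built from maps of $\PP^1$. An automorphism permutes the
points modulo each ideal of good reduction, so the closure of a forward
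orbit always contains the full orbit
\[
  \Orbit^\pm_\f(P)=\{\f^n(P):n\in\ZZ\}.
\]
We show that for symmetric orbits of reversible maps there are no other
exceptions.

\begin{theorem}\label{thm:surface}
Let $K$ be a number field, and suppose that $(X,\f,P)$ is defined over
$K$ and is of one of the following types.
\begin{enumerate}
\item[\upshape(i)] $X$ is a smooth projective surface, $\f$ is an
automorphism of positive entropy, and $P$ lies on a curve that is fixed
pointwise by an involution $\sigma$ of $X/K$ satisfying
$\sigma\f\sigma=\f^{-1}$.
\item[\upshape(ii)] $X=\Aff^2$, $\f(x,y)=(y,g(y)-x)$ is a H\'enon map
with $\deg g\ge2$, and $P$ lies on the line $x=y$.
\end{enumerate}
Assume that the orbit of $P$ is Zariski dense. Then for every
sufficiently large finite set $S$, every $N\ge1$, and every subvariety
$Z\subset X^N$,
\[
  \Closure_S\bigl(\Orbit^\pm_\f(P)^N\cap Z(K)\bigr)
  =\Closure_S\bigl(\Orbit^\pm_\f(P)^N\bigr)\cap Z(\Adele_{K,S}).
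\]
Further, every proper subvariety $Z\subset X$ satisfies
\[
  \Orbit^\pm_\f(P)\cap Z(K)
  =\Closure_S\bigl(\Orbit_\f(P)\bigr)\cap Z(\Adele_{K,S}).
\]
\end{theorem}

\begin{remark}
An example of type (i) is a Wehler K3 surface in $\PP^2\times\PP^2$
whose two projections are finite double covers, with $\f$ the composite
of the covering involutions and $P$ on a ramification curve. In this
example, and in type (ii), there are no periodic curves~\cite{Ka,BS}, so
every nonperiodic point has Zariski dense orbit.
\end{remark}

To prove Theorems~\ref{thm:main}(a) and~\ref{thm:surface}, we construct
a large modulus for which the orbit is short. We then move a solution
for this modulus to a part of the orbit where the heights are too small
to allow an accidental congruence. The closest antecedent is the proof
by Bartolome, Bilu and Luca~\cite{BBL} of Skolem's conjecture for power
sums of multiplicative rank one. Theorem~\ref{thm:main}(b) combines our
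choice of indices with an idea from~\cite{SV}, which is to use primes at
which the orbit falls into a prescribed cycle. The fact that an orbit of
a reversible map closes up once it meets the fixed locus twice is
classical, and it is used over finite fields in~\cite{RV}.

We prove Theorems~\ref{thm:main} and~\ref{thm:split} in
Section~\ref{sec:nf}, the function field version of
Theorem~\ref{thm:main}(a) in Section~\ref{sec:ff}, and
Theorem~\ref{thm:surface} in Section~\ref{sec:surf}. We do not settle
the question of Hsia and Silverman for arbitrary orbits in higher
dimension. Section~\ref{sec:comments} gives some examples and describes
what is missing.

\section{Local-global dynamics on $(\PP^1)^N$ over number fields}
\label{sec:nf}

Let $S$ contain the archimedean places, and let $O_S$ be the ring of
$S$-integers of $K$. A \emph{modulus} is a nonzero ideal $\gm$ of $O_S$,
and $\deg\gm$ is the logarithm of its norm.

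The absolute values $|\cdot|_v$ extend the usual ones on $\QQ$. We put
$\epsilon_v=[K_v:\QQ_v]$, so that $\sum_v\epsilon_v\log|a|_v=0$ for
$a\in K^*$. Let $\|\cdot\|_v$ be the Euclidean norm if $v$ is
archimedean and the maximum norm otherwise. The height and the chordal
metrics on $\PP^r$ are
\[
  h(x)=\sum_v\epsilon_v\log\|x\|_v\ge0,\qquad
  \Delta_v(x,y)=\frac{\|x\wedge y\|_v}{\|x\|_v\|y\|_v}\le1.
\]

\begin{definition}
At each $v\notin S$ we use homogeneous coordinates of norm~$1$. For
$x,y\in\PP^r(\Adele_{K,S})$, we write $x\equiv y\pmod\gm$ if every
coordinate of $x\wedge y$ has valuation at least $\ord_v\gm$ at every
$v\notin S$. For distinct $x,y\in\PP^r(K)$, we let $\gd(x,y)$ be the
modulus characterized by
\[
  x\equiv y\pmod\gm\quad\Longleftrightarrow\quad\gm\mid\gd(x,y).
\]
\end{definition}

The congruence classes form a basis for the topology of
$\PP^r(\Adele_{K,S})$. We have
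$\deg\gd(x,y)=-\sum_{v\notin S}\epsilon_v\log\Delta_v(x,y)$. On $\PP^1$
the vector $x\wedge y$ has only one coordinate, so the product formula
gives
\begin{equation}\label{eqn:degd}
  \deg\gd(x,y)=h(x)+h(y)+\sum_{v\in S}\epsilon_v\log\Delta_v(x,y).
\end{equation}

All of our equalities of type \eqref{eqn:inclusion} are trivial when $Z$
is the whole space. For a proper subvariety $Z\subset(\PP^r)^N$, we fix
finitely many nonzero multihomogeneous forms $F$ over $O_S$ that define
$Z$, and a bound $D\ge1$ for their total degrees. Let $|F|_v$ be the sum
of the absolute values of the coefficients if $v$ is archimedean, and
their maximum otherwise. We put
\[
  \ell=\max_F\sum_{v\in S}\epsilon_v\log|F|_v\ge0.
\]
A point $y$ \emph{lies on $Z$ modulo $\gm$} if
$\ord_vF(y)\ge\ord_v\gm$ for all of these forms and all $v\notin S$.
This depends only on the class of $y$ modulo $\gm$.

We need three lemmas. The first is Liouville's inequality.

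\begin{lemma}\label{lem:liouville}
Suppose that $y=(y_1,\dots,y_N)\in\PP^r(K)^N$ lies on $Z$ modulo $\gm$,
and that $\deg\gm>D\max_ih(y_i)+\ell$. Then $y\in Z(K)$.
\end{lemma}

\begin{proof}
Suppose that $F(y)\ne0$ for a defining form $F$ of multidegree
$(D_1,\dots,D_N)$. By the product formula,
\[
  \sum_v\epsilon_v\log\frac{\prod_i\|y_i\|_v^{D_i}}{|F(y)|_v}
  =\sum_iD_ih(y_i)\le D\max_ih(y_i).
\]
The places outside $S$ contribute at least $\deg\gm$ to the left-hand
side, and the places in $S$ contribute at least $-\ell$. This
contradicts the hypothesis.
\end{proof}

The second lemma controls the sum over $S$ in~\eqref{eqn:degd} without
any use of Diophantine approximation.

\begin{lemma}\label{lem:return}
Let $y_0,y_1,\dots$ be distinct elements of a set with metrics
$\delta_1,\dots,\delta_s$. Suppose that there is an $A\ge1$ such that
\[
  \delta_j(y_{n+1},y_{n'+1})\le A\,\delta_j(y_n,y_{n'})
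  \quad\text{for all $j,n,n'$.}
\]
Then for each $L\ge1$ there is a $c>0$ with the following property.
Among any $s+1$ consecutive positive multiples of $L$, there is an
integer $R$ such that $\delta_j(y_R,y_0)\ge c$ for all $j$.
\end{lemma}

\begin{proof}
We may assume that $s\ge1$. Let $\theta>0$ be the minimum of
$\delta_j(y_{tL},y_0)$ for $1\le j,t\le s$, and put
$c=\theta/(2A^{sL})$. If all $s+1$ multiples fail, then two of them, say
$R$ and $R+tL$ with $1\le t\le s$, fail for the same $j$. But then
\[
  \delta_j(y_{tL},y_0)
  \le\delta_j(y_{tL},y_{R+tL})+\delta_j(y_{R+tL},y_0)
  <A^{tL}c+c\le\theta,
\]
contrary to the definition of $\theta$.
\end{proof}

For integers $m,n\ge0$ and $R\ge1$, we put $\langle n\rangle_{m,R}=n$ if
$n<m$. Otherwise we let $\langle n\rangle_{m,R}$ be the integer in
$[m,m+R)$ that is congruent to $n$ modulo $R$. The third lemma says
that a bounded change in $m$ keeps $N$ given indices away from the top
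of this interval.

\begin{lemma}\label{lem:fold}
Let $T\ge1$, let $R\ge(N+1)T$, and let $m_0,n_1,\dots,n_N\ge0$. Then
there is an $m\in\{m_0,m_0+T,\dots,m_0+NT\}$ such that
\[
  \langle n_i\rangle_{m,R}<m+R-T\quad\text{for all $1\le i\le N$.}
\]
\end{lemma}

\begin{proof}
If the inequality fails for $i$ and $m$, then $n_i$ is congruent modulo
$R$ to an integer in $[m-T,m)$. These $N+1$ intervals are disjoint
modulo $R$, so each $i$ excludes at most one value of $m$.
\end{proof}

We now take $K,\f,P,S,Z$ as in Theorem~\ref{thm:main}. If $P$ is
preperiodic, then $\Orbit_\f(P)^N$ is finite, hence closed, and the
theorem is clear. So we assume that the points
\[
  x_n=\f^n(P),\qquad n\ge0,
\]
are distinct. For $\bfn=(n_1,\dots,n_N)\in\NN^N$ we write
$x_\bfn=(x_{n_1},\dots,x_{n_N})$.

Let $d=\deg\f$. We use three standard facts
\cite[Chapters~2 and~3]{ADS}. First, $\f$ is Lipschitz for every
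$\Delta_v$. Second, it does not increase $\Delta_v$ for $v\notin S$, so
it preserves congruences. Third,
\begin{equation}\label{eqn:canht}
  h(x_n)=\eta d^n+O(1),
\end{equation}
where $\eta>0$ is the canonical height of $P$.

Given $m_0\ge0$ and $L\ge1$, we say that $\bfn$ and $\bfn'$ are
\emph{$(m_0,L)$-equivalent} if for each $i$, either $n_i=n_i'$, or else
$n_i,n_i'\ge m_0$ and $n_i\equiv n_i'\pmod L$. The next proposition is
the finite form of Theorem~\ref{thm:main}(a).

\begin{proposition}\label{prop:modulus}
For every $m_0\ge0$ and $L\ge1$ there is a modulus $\gm$ with the
following property. If $x_\bfn$ lies on $Z$ modulo $\gm$, then
$x_{\bfn'}\in Z(K)$ for some $\bfn'$ that is $(m_0,L)$-equivalent to
$\bfn$. One may take
\[
  \deg\gm\le C(1+\ell),
\]
where $C$ depends only on $K,S,\f,P,N,D,m_0,L$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on the data listed in the
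statement. Fix $T\ge1$ with $d^T\ge2D$, and put $M=m_0+NT$. Let $A\ge1$
be a Lipschitz constant for $\f$ at all places in $S$. We apply
Lemma~\ref{lem:return} to the points $y_n=x_{M+n}$ and the metrics
$\Delta_v$ with $v\in S$. Call a positive multiple $R$ of $L$
\emph{admissible} if it satisfies the conclusion of that lemma.

Let $R$ be admissible. For $0\le m\le M$ and $v\in S$ we have
\[
  \Delta_v(x_{m+R},x_m)\ge A^{-M}\Delta_v(x_{M+R},x_M)\ge cA^{-M}.
\]
Put $\gd_m=\gd(x_{m+R},x_m)$. By \eqref{eqn:degd} and \eqref{eqn:canht},
there are constants $C_1$ and $C_2$, independent of $R$, such that for
$0\le m\le M$,
\begin{align}
  \deg\gd_m&\ge\eta d^{m+R}-C_1,\label{eqn:large}\\
  Dh(x_n)&\le\tfrac12\eta d^{m+R}+C_2
  \quad\text{for $0\le n<m+R-T$.}\label{eqn:small}
\end{align}

We let $R$ be the smallest admissible integer satisfying
\begin{equation}\label{eqn:chooseR}
  R\ge(N+1)T\qquad\text{and}\qquad\tfrac12\eta d^R>C_1+C_2+\ell,
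\end{equation}
and we put $\gm=\gd_M$. Admissible integers have bounded gaps, so
$d^R\ll1+\ell$. Hence \eqref{eqn:degd} gives
$\deg\gm\le h(x_{M+R})+h(x_M)\ll1+\ell$.

Suppose that $x_\bfn$ lies on $Z$ modulo $\gm$. Choose $m$ as in
Lemma~\ref{lem:fold}, and put $n_i'=\langle n_i\rangle_{m,R}$. Since
$m\ge m_0$ and $L\mid R$, the tuples $\bfn$ and $\bfn'$ are
$(m_0,L)$-equivalent. Since $\f$ preserves congruences, $\gd_m$ divides
$\gm$, and
\[
  x_{n+R}\equiv x_n\pmod{\gd_m}\quad\text{for all $n\ge m$.}
\]
It follows that $x_{\bfn'}\equiv x_\bfn\pmod{\gd_m}$, so $x_{\bfn'}$
lies on $Z$ modulo $\gd_m$. Every $n_i'$ is less than $m+R-T$, so
\eqref{eqn:large}, \eqref{eqn:small} and \eqref{eqn:chooseR} give
\[
  \deg\gd_m>D\max_ih(x_{n_i'})+\ell.
\]
Lemma~\ref{lem:liouville} now shows that $x_{\bfn'}\in Z(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Let $\alpha\in\Closure_S\bigl(\Orbit_\f(P)^N\bigr)\cap Z(\Adele_{K,S})$,
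and let $\ga$ be any modulus. There are finitely many congruence classes
modulo $\ga$, so we can find $m_0\ge0$ and $L\ge1$ such that
\begin{equation}\label{eqn:period}
  x_{m_0+L}\equiv x_{m_0}\pmod\ga.
\end{equation}
Then $(m_0,L)$-equivalent tuples give congruent points modulo $\ga$. Let
$\gm$ be as in Proposition~\ref{prop:modulus}, and choose $\bfn$ with
$x_\bfn\equiv\alpha\pmod{\ga\gm}$. The point $x_\bfn$ lies on $Z$ modulo
$\gm$, so the proposition provides an $x_{\bfn'}\in Z(K)$ with
\[
  x_{\bfn'}\equiv x_\bfn\equiv\alpha\pmod\ga.
\]
As $\ga$ was arbitrary, $\alpha$ is in the closure of
$\Orbit_\f(P)^N\cap Z(K)$. The opposite inclusion is
\eqref{eqn:inclusion}.
\end{proof}

For the remaining results we need names for the limit points of the
orbit. The sequence $(x_n)$ is eventually periodic to every modulus, so
for each profinite integer $\mu\in\Zhat$ the limit
\[
  \omega_\mu=\lim_{\substack{n\to\infty\\ n\to\mu\text{ in }\Zhat}}x_n
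  \ \in\ \PP^1(\Adele_{K,S})
\]
exists. It satisfies $\f(\omega_\mu)=\omega_{\mu+1}$. Since $\Zhat$ is
compact, the set $\Closure_S\bigl(\Orbit_\f(P)\bigr)$ consists of the
points $x_n$ and the points $\omega_\mu$.

\begin{proposition}\label{prop:curve}
Write $\{1,\dots,N\}=I\sqcup J$. Let $\alpha$ be a point with
$\alpha_i=x_{n_i}$ for $i\in I$ and $\alpha_i=\omega_{\mu_i}$ for
$i\in J$, and suppose that $\alpha$ lies on $Z$ modulo all but finitely
many primes. Then for every $m_0\ge0$ and $L\ge1$ there are integers
$m\ge m_0$ and $e_i\ge0$, with
\[
  m+e_i\equiv\mu_i\pmod L\quad\text{for $i\in J$,}
\]
such that $Z$ contains the image of the map
\[
  \psi:\PP^1\longrightarrow(\PP^1)^N,\qquad
  \psi_i(z)=\begin{cases}x_{n_i}&\text{if $i\in I$,}\\
  \f^{e_i}(z)&\text{if $i\in J$.}\end{cases}
\]
\end{proposition}

\begin{proof}
We first recall two facts about periodic points. A point of
$\PP^1(\bar K)$ is \emph{exceptional} if it is a totally ramified fixed
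point of some iterate of $\f$. There are at most two such points.

The first fact is that $\f^R$ has $d^R+O(1)$ distinct fixed points. It
has $d^R+1$ when they are counted with multiplicity, and a multiple
fixed point lies in a parabolic cycle of $\f$. There are only finitely
many parabolic cycles \cite[\S10]{Mi}. At each of them the multiplicity
is bounded independently of $R$, because the $j$th iterate of a germ
$z+az^k+\cdots$ is $z+jaz^k+\cdots$.

The second fact is that if $\gamma$ is a nonexceptional fixed point of
$\f^R$ and $m\ge0$, then infinitely many primes $\gP$ of $K(\gamma)$
satisfy
\begin{equation}\label{eqn:hit}
  x_{m+jR}\equiv\gamma\pmod\gP\quad\text{for some $j\ge0$.}
\end{equation}
Indeed, Silverman's theorem~\cite{Si93} says that if a rational function
of degree at least two over a number field has a second iterate that is
not a polynomial, then each of its orbits contains only finitely many
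$S'$-integers, for any finite set of places $S'$. We apply this to
$\f^R$ after moving $\gamma$ to~$\infty$.

We may increase $m_0$ so that $m_0>n_i$ for all $i\in I$. Fix $T\ge1$
with $d^T\ge2D$. Choose a multiple $R\ge(N+1)T$ of $L$ so large that
$\f^R$ has more than $d^R/2$ nonexceptional fixed points. For each
$i\in J$, choose an integer $n_i\ge m_0+NT$ with
$n_i\equiv\mu_i\pmod R$. Take $m$ as in Lemma~\ref{lem:fold}, and put
$e_i=\langle n_i\rangle_{m,R}-m$ for $i\in J$. Then
\[
  0\le e_i<R-T\qquad\text{and}\qquad m+e_i\equiv\mu_i\pmod R.
\]

Let $\gamma$ be a nonexceptional fixed point of $\f^R$, and let $\gP$ be
a prime not above $S$ that satisfies~\eqref{eqn:hit}. For $i\in J$ we
have $x_n\equiv\f^{e_i}(\gamma)\pmod\gP$ for all large
$n\equiv\mu_i\pmod R$. Hence $\alpha\equiv\psi(\gamma)\pmod\gP$. So the
algebraic point $\psi(\gamma)$ lies on $Z$ modulo infinitely many
primes, and therefore it lies on $Z$.

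Now let $F$ be a defining form of $Z$. The binary form $F\circ\psi$ has
degree at most $Dd^{R-T}\le d^R/2$, and we have shown that it has more
than $d^R/2$ zeros. Thus it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
The given point $\alpha$ has the form described in
Proposition~\ref{prop:curve}. For any modulus $\ga$, choose $m_0$ and
$L$ as in~\eqref{eqn:period} and apply that proposition. The point
$\psi(x_m)$ belongs to $\Orbit_\f(P)^N\cap Z(K)$ and is congruent to
$\alpha$ modulo $\ga$.
\end{proof}

The points $\omega_\mu$ and $\omega_{\mu+n}=\f^n(\omega_\mu)$ are
algebraically dependent. We next show that this is the only source of
dependence among the limit points.

\begin{corollary}\label{cor:indep}
Let $\mu_1,\dots,\mu_N\in\Zhat$ be distinct modulo $\ZZ$. Then the point
$(\omega_{\mu_1},\dots,\omega_{\mu_N})$ does not lie in
$Z(\Adele_{K,S})$ for any proper subvariety $Z\subset(\PP^1)^N$.
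\end{corollary}

\begin{proof}
Suppose that a nonzero form $F$ of total degree at most $D$ vanishes at
this point. Fix $B\ge0$ with $d^B\ge D$, and choose $L$ so that
$\mu_i-\mu_j\not\equiv t\pmod L$ whenever $i\ne j$ and $|t|\le B$.
Proposition~\ref{prop:curve} gives an identity
\[
  F\bigl(\f^{e_1}(z),\dots,\f^{e_N}(z)\bigr)=0
\]
in which $|e_i-e_j|>B$ for $i\ne j$. We relabel so that
$e_1<\dots<e_N$.

Write $\f^{e_i}=[U_i,V_i]$ with coprime binary forms $U_i,V_i$ in $z$.
We substitute $(U_i,V_i)$ for the $i$th pair of variables $(X_i,Y_i)$ of
$F$, for $i=1,2,\dots$ in turn. Let $k$ be the first step at which the
result is zero. The nonzero form obtained just before that step is
divisible by $V_kX_k-U_kY_k$, by Gauss's lemma, so its degree in $z$ is
at least $d^{e_k}$. But this degree is $0$ if $k=1$, and it is at most
$Dd^{e_{k-1}}<d^{e_k}$ if $k>1$. This is a contradiction.
\end{proof}

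\begin{proof}[Proof of Theorem~\ref{thm:split}]
The closure of $\Orbit_\Phi(Q)$ consists of the orbit together with the
points
\[
  \Omega_\nu=(\omega_{k_1\nu+b_1},\dots,\omega_{k_N\nu+b_N}),
  \qquad\nu\in\Zhat.
\]
By the case $N=1$ of Corollary~\ref{cor:indep}, no $\Omega_\nu$ is
$K$-rational. So the asserted equality holds if and only if no
$\Omega_\nu$ lies on $Z$.

Suppose that $\nu\notin\ZZ$. The group $\Zhat/\ZZ$ is torsion free and
the $k_i$ are distinct, so the elements $k_i\nu+b_i$ are distinct modulo
$\ZZ$. Corollary~\ref{cor:indep} shows that $\Omega_\nu$ lies on no
proper subvariety. In particular, the orbit is Zariski dense.

Suppose that $\nu\in\ZZ$. Then $\Omega_\nu=\psi_\nu(\omega_{-t})$, where
$\psi_\nu=(\f^{k_i\nu+b_i+t})_i$ is the parametrization of $C_\nu$. If
$C_\nu\subset Z$, then $\Omega_\nu$ lies on $Z$. Otherwise
$\psi_\nu^{-1}(Z)$ is a proper subvariety of $\PP^1$, and
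$\omega_{-t}$ does not lie on it, by Corollary~\ref{cor:indep}. This
proves the equivalence.

Finally, let $S'$ be any finite set of places. A point of
$\Closure_{S'}\bigl(\Orbit_\Phi(Q)\bigr)$ outside the orbit is a limit
of points $\Phi^n(Q)$ with $n\to\infty$. Away from $S\cup S'$ it
therefore agrees with some $\Omega_\nu$. Applying what we have proved to
$S\cup S'$ gives the last assertion.
\end{proof}

\section{Local-global dynamics on $(\PP^1)^N$ over function fields}
\label{sec:ff}

Now let $K$ be the function field of a smooth projective curve over an
arbitrary field $k$, and use only the places that are trivial on $k$.
The proof of Theorem~\ref{thm:main}(a) does not depend on Roth's theorem
or on the existence of primitive divisors. As a result, isotrivial and
inseparable maps need no separate treatment.

\begin{theorem}\label{thm:ff}
Let $\f\in K(z)$ have degree at least two, let $P\in\PP^1(K)$, and let
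$S$ be a finite set of places of $K/k$ containing the places of bad
reduction of $\f$. Then for every $N\ge1$ and every subvariety
$Z\subset(\PP^1)^N$,
\[
  \Closure_S\bigl(\Orbit_\f(P)^N\cap Z(K)\bigr)
  =\Closure_S\bigl(\Orbit_\f(P)^N\bigr)\cap Z(\Adele_{K,S}).
\]
\end{theorem}

\begin{proof}
We take $\epsilon_v=\deg v$ and $\log|a|_v=-\ord_v(a)$. A modulus is now
an effective divisor with support outside $S$, written multiplicatively,
and $\deg$ is its usual degree. Since $S$ may be empty, we do not
require the forms defining $Z$ to be integral. Instead, at each
$v\notin S$ we rescale $F$ so that $|F|_v=1$ before testing congruences,
and we put $\ell=\max_F\sum_v\epsilon_v\log|F|_v$, the sum being over
all places. With these conventions, formula~\eqref{eqn:degd} and
Lemma~\ref{lem:liouville} hold with the same proofs. The Lipschitz
estimates for $\f$ hold over every nonarchimedean field
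\cite[Chapter~2]{ADS}, and \eqref{eqn:canht} holds with some
$\eta\ge0$.

Only two further properties of number fields were used in
Proposition~\ref{prop:modulus} and Theorem~\ref{thm:main}(a). They are
the inequality $\eta>0$ and the existence of a congruence
\eqref{eqn:period} for every $\ga$. We show that both hold unless
$\Orbit_\f(P)$ is closed in $\PP^1(\Adele_{K,S})$. This suffices, since
for a closed orbit both sides of the theorem are equal to
$\Orbit_\f(P)^N\cap Z(K)$.

So assume that the orbit is not closed. In particular, the points $x_n$
are distinct. A set that meets each congruence class modulo $\ga$ in at
most one point is closed. Hence for every $\ga$ there are two distinct
points of the orbit that are congruent modulo $\ga$, which
gives~\eqref{eqn:period}. For these two points, \eqref{eqn:degd} shows
that
\[
  \deg\ga\le h(x_{m_0+L})+h(x_{m_0}).
\]
Since $\deg\ga$ can be arbitrarily large, the heights $h(x_n)$ are
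unbounded. Thus $\eta>0$.
\end{proof}

\section{Local-global dynamics on surfaces}
\label{sec:surf}

We return to number fields and prove Theorem~\ref{thm:surface}. In type
(i) we fix an embedding $X\subset\PP^r$, and we take $S$ so large that
$\f$ and $\f^{-1}$ extend to the closure of $X$ in $\PP^r$ over $O_S$.
In type (ii) we regard $X$ as a subset of $\PP^2$, we put
$\sigma(x,y)=(y,x)$, and we take $S$ so large that $g$ and $P$ are
$S$-integral. In both cases $S$ contains the archimedean places.

Write $x_n=\f^n(P)$ for $n\in\ZZ$. These points are distinct. Since
$\sigma\f\sigma=\f^{-1}$ and $\sigma(P)=P$, they satisfy
\[
  \sigma(x_n)=x_{-n}.
\]
For any modulus $\gm$, the congruence $x_n\equiv x_{n'}\pmod\gm$ depends
only on $n-n'$. So the sequence $(x_n)$ is purely periodic modulo $\gm$,
and modulo $\gd(x_n,x_{-n})$ its period divides $2n$. The main point is
that this last modulus is as large as the height of $x_n$ allows, up to
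a constant factor in its degree.

\begin{proposition}\label{prop:symm}
There are constants $\lambda>1$ and $B,\kappa>0$ with the following
properties.
\begin{enumerate}
\item[\upshape(a)] $h(x_n)\le B\lambda^{|n|}$ for all $n\in\ZZ$.
\item[\upshape(b)] Every $L\ge1$ has infinitely many positive multiples
$n$ such that
\[
  \deg\gd(x_n,x_{-n})\ge\kappa\lambda^n.
\]
\end{enumerate}
\end{proposition}

For type (i) we use the following results.

\begin{theorem}\label{thm:kawaguchi}
\textup{(Kawaguchi \cite[Theorem~B and \S\S1--3]{Ka})}\enspace
Let $\f$ be an automorphism of entropy $\log\lambda>0$ of a smooth
projective surface $X$ over a number field.
\begin{enumerate}
\item[\upshape(a)] The numbers $\lambda^{\pm1}$ are simple eigenvalues
of $\f^*$ on $\NS(X_{\bar K})\otimes\RR$. They have nef eigenvectors
$\xi_\pm$, which satisfy $\xi_\pm^2=0$ and $\xi_+\cdot\xi_->0$.
\item[\upshape(b)] Put $\xi=\xi_++\xi_-$. An irreducible curve $C$ is
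periodic if and only if $\xi\cdot C=0$. There are finitely many such
curves. If $E$ is their union, then $\xi$ is the sum of an ample class
and the class of an effective $\RR$-divisor supported on $E$.
\item[\upshape(c)] There is a height function $\hat h\ge0$, attached to
an $\RR$-divisor of class $\xi$, which satisfies
$\hat h\circ\f+\hat h\circ\f^{-1}=(\lambda+\lambda^{-1})\hat h$ and has
the Northcott property on $X\smallsetminus E$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:symm} in type \textup{(i)}]
The orbit is Zariski dense and $E$ is invariant, so the orbit does not
meet $E$. By Theorem~\ref{thm:kawaguchi}(c),
\[
  \hat h(x_n)=a\lambda^n+b\lambda^{-n}
\]
for some real numbers $a$ and $b$, and the Northcott property forces
$a>0$. By Theorem~\ref{thm:kawaguchi}(b) we have $h\ll1+\hat h$ outside
$E$. This proves~(a).

Let $\Gamma$ be the union of the curves fixed pointwise by $\sigma$. We
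estimate the height $h_\Gamma(x_n)$ for $n\ge0$. Put
$W=\NS(X_{\bar K})\otimes\RR$. Choose Weil heights for divisors
representing a basis of $W$, and extend linearly to obtain a function
$h_\zeta$ for each $\zeta\in W$. The height attached to a numerically
trivial divisor is $O(1+\sqrt h)$, by \cite[Theorem~B.5.9]{HiSi} applied
to a multiple that is algebraically equivalent to zero. Define
$w_n\in W$ by $w_n\cdot\zeta=h_\zeta(x_n)$ for all $\zeta\in W$. Then
functoriality of heights and (a) give
\[
  w_{n+1}=(\f^*)^{-1}w_n+O(\lambda^{n/2}).
\]
The operator $(\f^*)^{-1}$ multiplies $\xi_-$ by $\lambda$ and $\xi_+$
by $\lambda^{-1}$. It is an isometry of the orthogonal complement of
these two vectors, which is negative definite by the Hodge index
theorem. Solving the recurrence on these three subspaces, we find that
\[
  w_n=a'\lambda^n\xi_-+O(\lambda^{n/2})
\]
for some $a'\in\RR$. Intersecting with $\xi$ gives
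$a=a'(\xi_+\cdot\xi_-)$, so $a'>0$. Intersecting with $\Gamma$ gives
\begin{equation}\label{eqn:hGamma}
  h_\Gamma(x_n)=a'(\xi_-\cdot\Gamma)\lambda^n+O(\lambda^{n/2}).
\end{equation}

We claim that $\xi_-\cdot\Gamma>0$. A component of $\Gamma$ that passes
through $P$ is not periodic, so $\xi\cdot\Gamma>0$. The relation
$\sigma\f\sigma=\f^{-1}$ shows that $\sigma^*$ exchanges the rays
spanned by $\xi_+$ and $\xi_-$, while $\sigma^*\Gamma=\Gamma$. Hence the
nonnegative numbers $\xi_\pm\cdot\Gamma$ are either both zero or both
positive, and the claim follows.

The function $-\log\Delta_v(x,\sigma x)$ is a local height for the fixed
subscheme of $\sigma$, and this subscheme contains $\Gamma$. Local
heights are monotone with respect to inclusion of closed subschemes, up
to constants that vanish at almost all places \cite[\S2]{Si87}. Hence
for $n\ge1$,
\begin{equation}\label{eqn:allplaces}
  -\sum_v\epsilon_v\log\Delta_v(x_n,x_{-n})\ge h_\Gamma(x_n)-O(1).
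\end{equation}

It remains to remove the places in $S$. The map $\f$ is Lipschitz on
each of the compact manifolds $X(K_v)$ with $v\in S$, say with constant
$A\ge1$. We apply Lemma~\ref{lem:return} with $2L$ in place of $L$. This
gives infinitely many positive multiples $n$ of $L$ for which
\[
  \Delta_v(x_n,x_{-n})\ge A^{-n}\Delta_v(x_{2n},x_0)\ge cA^{-n}
  \quad\text{for all $v\in S$.}
\]
For these $n$, the places in $S$ contribute $O(n)$ to
\eqref{eqn:allplaces}. In view of \eqref{eqn:hGamma}, statement (b)
holds with $\kappa=\frac12a'(\xi_-\cdot\Gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:symm} in type \textup{(ii)}]
We take $\lambda=\deg g$. Both $\f$ and $\f^{-1}$ are polynomial maps of
degree $\lambda$, so $h(x_{n\pm1})\le\lambda h(x_n)+O(1)$. This
gives~(a).

Write $x_n=(u_n,u_{n+1})$, so that $u_{n+1}=g(u_n)-u_{n-1}$ and
$x_{-n}=(u_{n+1},u_n)$. For $n\ge1$ the modulus $\gd(x_n,x_{-n})$ is
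generated by $u_{n+1}-u_n$, and the product formula gives
\begin{equation}\label{eqn:henon}
  \deg\gd(x_n,x_{-n})=\sum_{v\in S}\epsilon_v\log|u_{n+1}-u_n|_v.
\end{equation}
The $u_n$ with $n\ge0$ form an infinite set of $S$-integers, so they are
unbounded at one or more places of $S$.

Let $v$ be such a place. There are constants $\rho,\theta>0$ such that
\[
  |g(z)|_v-|z|_v\ge\max\bigl\{2|z|_v,\ \theta|z|_v^\lambda\bigr\}
  \quad\text{whenever $|z|_v\ge\rho$.}
\]
Some $n\ge1$ satisfies $|u_n|_v\ge\max\{\rho,|u_{n-1}|_v\}$. By
induction,
\[
  |u_{n+1}|_v\ge\max\bigl\{2|u_n|_v,\ \theta|u_n|_v^\lambda\bigr\}
\]
from that index onward. Hence
$\log|u_{n+1}-u_n|_v\ge\log|u_n|_v\gg\lambda^n$ for large $n$.

At the remaining places of $S$ the full orbit is bounded, so $\f$ is
Lipschitz on it for the maximum norm. In that norm the distance from
$x_n$ to $x_{-n}$ is $|u_{n+1}-u_n|_v$. As in type (i),
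Lemma~\ref{lem:return} gives infinitely many positive multiples $n$ of
$L$ such that $|u_{n+1}-u_n|_v\ge cA^{-n}$ at all of these places. Now
(b) follows from~\eqref{eqn:henon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We use the forms that define the closure of $Z$ in $(\PP^r)^N$, with $D$
and $\ell$ as in Section~\ref{sec:nf}. Let
\[
  \alpha\in\Closure_S\bigl(\Orbit_\f^\pm(P)^N\bigr)\cap Z(\Adele_{K,S}).
\]
Then $\alpha$ is the limit of a sequence of points $x_\bfn$. Passing to
a subsequence, we may assume that $\bfn$ tends to some
$(\mu_1,\dots,\mu_N)\in\Zhat^N$. Let $\ga$ be any modulus, and let
$L_0$ be the period of the orbit modulo $\ga$.

Fix $T\ge1$ with $DB\lambda^{-T}\le\kappa/2$. Consider the images in
$\ZZ_2$ of the finitely many elements
\[
  \mu_i-t,\qquad 1\le i\le N,\quad t\in\ZZ,\quad|t|\le T.
\]
We choose $k$ so large that none of the nonzero images is divisible by
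$2^k$. By Proposition~\ref{prop:symm}(b), there is a multiple $n>T$ of
$2^kL_0$ such that $\gm=\gd(x_n,x_{-n})$ satisfies
\[
  \deg\gm\ge\kappa\lambda^n>2\ell.
\]

Let $n_i$ be the integer in $(-n,n]$ that is congruent to $\mu_i$ modulo
$2n$. We claim that $|n_i|<n-T$. If not, then
$\mu_i-t\equiv n\pmod{2n}$ for some $|t|\le T$. The image of $\mu_i-t$
in $\ZZ_2$ then has the same valuation as $n$. So it is nonzero and
divisible by $2^k$, contrary to the choice of $k$.

The period of the orbit divides $2n$, both modulo $\gm$ and modulo
$\ga$. Hence $y=(x_{n_1},\dots,x_{n_N})$ is congruent to $\alpha$ for
both of these moduli. In particular $y$ lies on $Z$ modulo $\gm$, while
\[
  D\max_ih(x_{n_i})+\ell\le DB\lambda^{n-T}+\ell
  <\kappa\lambda^n\le\deg\gm.
\]
Lemma~\ref{lem:liouville} gives $y\in Z(K)$. Since
$y\equiv\alpha\pmod\ga$ and $\ga$ was arbitrary, the first assertion of
the theorem follows.

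Now let $Z$ be a proper subvariety of $X$. The forward orbit and the
full orbit have the same closure, because $(x_n)$ is purely periodic to
every modulus. So it is enough to show that $\Orbit^\pm_\f(P)\cap Z(K)$
is finite. By the theorem of Bell, Ghioca and Tucker~\cite{BGT}, an
orbit of an \'etale map in characteristic zero that meets $Z$ infinitely
often does so along an infinite arithmetic progression of indices. We
apply this to $\f$ and to $\f^{-1}$. An infinite intersection would put
the forward or the backward orbit of $P$ in a proper subvariety. The
involution $\sigma$ exchanges these two half-orbits, so the full orbit
would not be Zariski dense. This contradiction completes the proof.
\end{proof}

\section{Comments and Speculations}
\label{sec:comments}

\begin{remark}\label{rem:hasse}
Theorem~\ref{thm:main} becomes false if the places are considered one at
a time. Take $K=\QQ$, $\f(z)=z^2$ and $P=2$, and let
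$Z\subset(\PP^1)^2$ be the closure of the curve
\[
  (x+y)(x^2-2)=0.
\]
There is no solution in the orbit. Modulo a power of an odd prime, the
orbit is either purely periodic, in which case it contains a square root
of $2$, or it contains two distinct units with the same square, in which
case their sum is $0$. Hence $Z$ meets the $p$-adic closure of
$\Orbit_\f(P)^2$ for every odd $p$. The limit points $(0,0)$ and
$(\infty,\infty)$ show that the same is true at $2$ and at the real
place. But there is no solution modulo $15$, because a solution modulo
$3$ must use the index $0$ and a solution modulo $5$ cannot.
\end{remark}

\begin{remark}
The only subvarieties of $Z$ excluded in the formulations of
\cite{HS,SV} are the preperiodic ones of positive dimension.
Theorem~\ref{thm:split} shows that others must be excluded as well. Take
$\f(z)=z^2+1$ over $\QQ$, with $P=0$, $\Phi=\f\times\f^2$ and $Q=(0,1)$.
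Then $C_{-1}$ is the diagonal. It is not preperiodic, since its image
under $\Phi^n$ is the graph of $\f^n$. It contains no point
$\Phi^n(Q)=(x_n,x_{2n+1})$ of the orbit. Yet it contains the limit of
$\Phi^{n!-1}(Q)$ at every place, the limit at the real place being
$(\infty,\infty)$.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:surface}, the symmetry may be imposed on the target
instead of the starting point. Let $P$ be as in that theorem, and let
$Q\in X(K)$ be any point, assumed $S$-integral in type (ii). If
$P\in\Closure_S\bigl(\Orbit_\f(Q)\bigr)$, then $P$ and $Q$ lie in the
same cycle to every modulus. Hence
$Q\in\Closure_S\bigl(\Orbit_\f(P)\bigr)$, and taking $Z=\{Q\}$ shows
that $P\in\Orbit^\pm_\f(Q)$.
\end{remark}

\begin{remark}
We do not know how to treat a product of unrelated orbits, but one can
often see that failures of the local-global principle are rare. Let
$\f_1,\dots,\f_N\in\ZZ[z]$ and $a_1,\dots,a_N\in\ZZ$, and assume that
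each $\f_i$ has $o(p)$ periodic points modulo $p$ as $p\to\infty$. (This
condition is studied in~\cite{JKMT}.) Then for any
$F\in\ZZ[z_1,\dots,z_N]$, there are at most $H^{o(1)}$ integers $c$ with
$|c|\le H$ such that
\[
  F\bigl(\f_1^{n_1}(a_1),\dots,\f_N^{n_N}(a_N)\bigr)=c
\]
is solvable modulo every integer. To see this, fix $\theta>0$, let $H$
be large, and put $y=2\log H$. The product $M$ of the primes up to $y$
exceeds $2H$. Modulo $M$, each orbit has a tail of length at most $y$,
and its period divides
$\lcm(1,\dots,\lfloor\theta y\rfloor)\le H^{4\theta}$. So the left-hand
side takes at most $(y+H^{4\theta})^N$ values modulo $M$. This is a
simple version of the smoothness argument in~\cite{AKNTVV}.
\end{remark}

\begin{remark}
Our proofs need moduli $\gd(x_n,x_{n'})$ whose degree is comparable to
the heights of $x_n$ and $x_{n'}$. For a general orbit in dimension at
least two, such a modulus is the greatest common divisor of several
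unrelated numbers, and Vojta's inequality leads one to expect that it is
much smaller~\cite{Si05}. For this reason our method does not reach
general orbits on $\PP^2$, even when $Z$ is a point.

In the cases that we have treated, the starting point lies on a special
curve, namely the diagonal of $(\PP^1)^N$ or a curve of symmetry. The
diagonal contains infinitely many points with finite orbit, and curves
of symmetry are the known exceptions in the dynamical Manin--Mumford
problem for H\'enon maps~\cite{DF}. Can the adelic closure of an orbit
be described as above whenever its starting point lies on a curve with
infinitely many preperiodic points?
\end{remark}

\end{document}
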